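\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\NN}{\mathbb{N}}
\DeclareMathOperator{\age}{Age}

\title{A short construction of continuum many path-minimal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{path-minimal} when it has arbitrarily long finite induced paths and embeds in each of its induced subgraphs that still has such paths. Pouzet and Zaguia proved that there are $2^{\aleph_0}$ path-minimal graphs whose ages are well-quasi-ordered and pairwise incomparable for inclusion. We give a short proof of their theorem. To each real $\alpha\in[1/2,1)$ we attach an explicit graph, made of finite paths in which a proportion $\alpha$ of the vertices is marked, and we recover $\alpha$ by counting the neighbours of one vertex. The only result quoted is Higman's theorem.
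\end{abstract}

\section{Introduction and presentation of the results}

All graphs in this note are simple and undirected. The disjoint union of the finite paths has a remarkable property: one cannot pass to an induced subgraph and keep arbitrarily long induced paths without keeping a copy of the whole graph. How many essentially different graphs behave in this way? Pouzet and Zaguia \cite{PZ} showed that there are continuum many. Our purpose is to give a simple proof of this.

A graph \emph{embeds} in a graph $G$ if it is isomorphic to an induced subgraph of $G$. The finite graphs that embed in $G$, taken up to isomorphism and ordered by embeddability, form the \emph{age} of $G$, written $\age(G)$. We call $G$ \emph{path-minimal} if it has arbitrarily long finite induced paths and embeds in each of its induced subgraphs that has such paths. We abbreviate well-quasi-ordered to \emph{wqo}.

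\begin{theorem}[Pouzet and Zaguia \cite{PZ}]\label{thm:main}
There is a family of $2^{\aleph_0}$ path-minimal graphs such that the age of each is wqo and no two of these ages are comparable for inclusion.
\end{theorem}

Continuum many wqo ages had been obtained earlier from uniformly recurrent words, by Pouzet for binary relations and by Sobrani for graphs; see \cite{PZ} for the history and \cite{OPZ} for later developments. To get path-minimality as well, Pouzet and Zaguia use the following lexicographical sum. Given a finite alphabet $L$, a word $u\colon\NN\to L$ and an operation $\star\colon L\times L\to\{0,1\}$, let $\widehat G_{(u,\star)}$ be the graph on $\NN\times\NN$ in which each \emph{row} $\{n\}\times\NN$ is a path in its natural order, and in which $(n,k)$ and $(n',k')$ with $n<n'$ are adjacent exactly when $u(k)\star u(k')=1$. Their examples consist of a finite piece of each row, with $u$ Sturmian and $\star$ the Boolean sum or a projection. They derive path-minimality from a labelled strengthening of wqo, and show by a case analysis that long induced paths stay within a row. They then separate the ages by reconstructing the factors of $u$ up to reversal and complementation, using the fact that these factors form a J\'onsson poset \cite[Subsections 4.1 and 4.3]{PZ}.

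We keep their sum, their two applications of Higman's theorem, and their idea of testing an age with a path and one further vertex. We change the operation, the words and the invariant. Our operation is the product on $\{0,1\}$, for which a degree count replaces the case analysis and yields path-minimality directly. Our words are Toeplitz words \cite{JK} defined by the $2$-adic valuation, so no theory of Sturmian words or of J\'onsson posets is needed. Lozin, Razgon and Zamaraev \cite{LRZ} labelled a path by this valuation in order to build a wqo class of unbounded clique-width, and the translation argument in Lemma~\ref{lem:word}(2) below is theirs. Our invariant is one real number, the density of the letter $1$, so no factor has to be reconstructed.

Pouzet and Zaguia expected long paths to stay within a row for every operation \cite[Section 1]{PZ}. A variant of the degree count confirms this. The result is not used in the proof of Theorem~\ref{thm:main}.

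\begin{theorem}\label{thm:operations}
Suppose that every letter of $L$ occurs among any $m$ consecutive letters of $u$. Then, for any operation $\star$, each induced path of $\widehat G_{(u,\star)}$ with at least $3m(4|L|^2+1)$ vertices lies in one row.
\end{theorem}

Every uniformly recurrent word satisfies this hypothesis for some $m$, once the letters that do not occur in it are removed from $L$.

\subsection*{An outline of the proof of Theorem \ref{thm:main}}

Take one path of each finite size, mark its vertices according to a word of density $\alpha$, and join any two marked vertices lying on different paths. An edge between two of the paths dominates all marked vertices, so a long induced path cannot use it. The marks on a given path reappear in every long enough piece of another one; this gives path-minimality and, with Higman's theorem, wqo. Finally, a vertex with at least three neighbours on a long induced path is adjacent to a proportion close to $\alpha$ of that path. Hence different values of $\alpha$ give incomparable ages.

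\section{Prerequisites}

We write $[n]:=\{1,\dots,n\}$. An \emph{interval} is a nonempty finite set of consecutive positive integers. The subgraph of $G$ induced on a set $X$ is denoted by $G_{\restriction X}$.

\subsection{Well-quasi-order}

A quasi-ordered set $Q$ is \emph{wqo} if each infinite sequence $q_0,q_1,\dots$ in $Q$ has terms $q_i\le q_j$ with $i<j$. In particular, $Q$ then has no infinite antichain.

\begin{theorem}[Higman \cite{H}]\label{thm:higman}
If $Q$ is wqo, then so is the set of finite sequences over $Q$, where $(p_1,\dots,p_s)\le(q_1,\dots,q_t)$ means that there is a strictly increasing map $\varphi\colon[s]\to[t]$ with $p_i\le q_{\varphi(i)}$ for all $i\in[s]$.
\end{theorem}

\subsection{Words of prescribed density}

Fix a real $\alpha\in[1/2,1)$, and let $\alpha=\sum_{i\ge0}a_i2^{-i-1}$ be its binary expansion, chosen not to end in an infinite string of $1$'s. For a positive integer $k$, let $\nu(k)$ be the exponent of the largest power of $2$ dividing $k$, and put
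\[
u_\alpha(k):=a_{\nu(k)}.
\]
We say that $k$ is \emph{marked} if $u_\alpha(k)=1$. For instance, $u_{2/3}=1011101010111011\cdots$.

For sets $S,T$ of positive integers, write $S\preceq T$ if there is a one-to-one map $h\colon S\to T$ such that, for all $k,l\in S$,
\[
u_\alpha(h(k))=u_\alpha(k)\qquad\text{and}\qquad |h(k)-h(l)|=1\iff|k-l|=1 .
\]
This relation is a quasi-order, and $S\subseteq T$ implies $S\preceq T$.

\begin{lemma}\label{lem:word}
\leavevmode
\begin{enumerate}
\item[\textup{(1)}] Every odd positive integer is marked.
\item[\textup{(2)}] If an interval $I$ has at least $3n$ elements, then $[n]\preceq I$.
\item[\textup{(3)}] If an interval has $2^r$ elements, $d$ of which are marked, then $|d-2^r\alpha|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $a_0=1$, since $\alpha\ge1/2$.

(2) Let $q$ be the power of $2$ with $n<q\le2n$. One of the first $q$ elements of $I$ is a multiple $t$ of $q$. For $k\in[n]$ we have $t+k\in I$ and $\nu(t+k)=\nu(k)$. Take $h(k):=t+k$.

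(3) The interval meets each residue class modulo $2^r$ once. So it consists of one multiple of $2^r$ and, for each $i<r$, of $2^{r-1-i}$ integers $k$ with $\nu(k)=i$. As $\sum_{i<r}a_i2^{r-1-i}=\lfloor2^r\alpha\rfloor$, the number $d$ is $\lfloor2^r\alpha\rfloor$ or $\lfloor2^r\alpha\rfloor+1$.
\end{proof}

\section{Path-minimality}

In this section we define the graphs $G_\alpha$ and prove Theorem~\ref{thm:main}.

\subsection{A sum of marked paths}

\begin{definition}
The graph $G_\alpha$ has vertex set $V:=\{(n,k):1\le k\le n\}$. Its $n$th \emph{row} is $\{n\}\times[n]$, and the vertex $(n,k)$ is \emph{marked} if $k$ is. Two vertices $(n,k)$ and $(n,l)$ of the same row are adjacent if and only if $|k-l|=1$. Two vertices in different rows are adjacent if and only if both are marked.
\end{definition}

The marks serve only to describe $G_\alpha$; embeddings of graphs are not required to preserve them. For $X\subseteq V$, the \emph{trace} of $X$ on the $n$th row is $X_n:=\{k:(n,k)\in X\}$.

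\begin{lemma}\label{lem:glue}
Let $X,Y\subseteq V$. If a one-to-one map $f$ satisfies $X_n\preceq Y_{f(n)}$ for all $n$ with $X_n\neq\varnothing$, then $(G_\alpha)_{\restriction X}$ embeds in $(G_\alpha)_{\restriction Y}$.
\end{lemma}

\begin{proof}
Let $h_n$ witness $X_n\preceq Y_{f(n)}$. The map $(n,k)\mapsto(f(n),h_n(k))$ is an embedding on each row. It sends different rows to different rows, and between different rows adjacency depends only on the marks, which it preserves.
\end{proof}

\subsection{Long paths stay within a row}

\begin{lemma}\label{lem:row}
An induced path of $G_\alpha$ with at least ten vertices has vertex set $\{n\}\times I$ for some $n$ and some interval $I$.
\end{lemma}

\begin{proof}
Every edge of $G_\alpha$ has a marked end, by Lemma~\ref{lem:word}(1). The path has five disjoint edges, hence at least five marked vertices. Suppose that one of its edges $\{x,y\}$ joins two different rows. Then $x$ and $y$ are marked. Any marked vertex is outside the row of $x$ or outside the row of $y$, and so is adjacent to $x$ or to $y$. But $x$ and $y$ have at most four neighbours on the path altogether, a contradiction. Thus the path lies in one row, and being connected, it occupies an interval there.
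\end{proof}

\begin{proposition}\label{prop:minimal}
The graph $G_\alpha$ is path-minimal.
\end{proposition}

\begin{proof}
The rows are induced paths of all finite sizes. Let $Y\subseteq V$ contain arbitrarily long induced paths. Put $f(0):=0$ and define $f(n)$ for $n\ge1$ by induction. Choose an induced path in $Y$ with at least $3n+f(n-1)+10$ vertices. By Lemma~\ref{lem:row} it occupies an interval in some row; let $f(n)$ be the index of that row. The row has $f(n)$ vertices, so $f(n)>f(n-1)$. Moreover $V_n=[n]\preceq Y_{f(n)}$ by Lemma~\ref{lem:word}(2). By Lemma~\ref{lem:glue}, $G_\alpha$ embeds in $(G_\alpha)_{\restriction Y}$.
\end{proof}

\subsection{Well-quasi-ordered ages}

\begin{proposition}\label{prop:wqo}
The age of $G_\alpha$ is wqo.
\end{proposition}

\begin{proof}
First, the intervals are wqo under $\preceq$. Indeed, let $I_0,I_1,\dots$ be intervals. If their sizes are bounded, two of them carry the same $0$-$1$ word, and a translation compares them. Otherwise choose $n$ with $I_0\subseteq[n]$ and $j>0$ with $|I_j|\ge3n$; then $I_0\preceq I_j$ by Lemma~\ref{lem:word}(2).

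Next, represent each finite set of positive integers by the sequence of its maximal intervals. Elements of different maximal intervals are never consecutive. Hence, if the sequence of $S$ is below that of $T$ in the order of Theorem~\ref{thm:higman}, the union of the witnessing maps shows that $S\preceq T$. By that theorem, the finite sets of positive integers are wqo under $\preceq$.

Finally, represent each finite $X\subseteq V$ by the sequence of its nonempty traces. These sequences are wqo, by Theorem~\ref{thm:higman} again. If the sequence of $X$ is below that of $Y$, then $(G_\alpha)_{\restriction X}$ embeds in $(G_\alpha)_{\restriction Y}$ by Lemma~\ref{lem:glue}.
\end{proof}

\subsection{Incomparable ages}

\begin{proposition}\label{prop:ages}
Let $\alpha,\beta\in[1/2,1)$. If $\age(G_\alpha)\subseteq\age(G_\beta)$, then $\alpha=\beta$.
\end{proposition}

\begin{proof}
Let $r\ge4$. In $G_\alpha$, consider the row $R$ with $2^r$ vertices and the marked vertex $z:=(1,1)$. The neighbours of $z$ in $R$ are the marked vertices of $R$. By Lemma~\ref{lem:word}, their number $d$ satisfies $d\ge8$ and $|d-2^r\alpha|\le1$.

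Embed the graph induced on $R\cup\{z\}$ in $G_\beta$, and let $R'$ and $z'$ be the images of $R$ and $z$. By Lemma~\ref{lem:row}, $R'$ occupies an interval in a row of $G_\beta$. The vertex $z'$ has more than two neighbours in that row, so it belongs to another row and is marked. Its $d$ neighbours in $R'$ are therefore exactly the marked vertices of $R'$, and Lemma~\ref{lem:word}(3) gives $|d-2^r\beta|\le1$. Thus $|\alpha-\beta|\le2^{1-r}$ for every $r\ge4$.
\end{proof}

By Propositions \ref{prop:minimal}, \ref{prop:wqo} and \ref{prop:ages}, the graphs $G_\alpha$ with $\alpha\in[1/2,1)$ have all the properties stated in Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:operations}}

Give the vertex $(n,k)$ the label $u(k)$, and let $R$ be an induced path with at least $3m(4|L|^2+1)$ vertices. An edge joining two rows has a \emph{lower} end, in the row of smaller index, and an \emph{upper} end. Its \emph{type} is the ordered pair of the labels of these ends.

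Among the edges of $R$ of a given type, choose one whose lower end $x$ lies in a row of least index. Then $x$ is adjacent to the upper ends of all these edges. So there are at most two such upper ends, and at most four edges of that type in $R$. Consequently, at most $4|L|^2$ edges of $R$ join different rows. Deleting them leaves a subpath $R'$ which has at least $3m$ vertices and lies in a single row $C$. Each label occurs at least three times on $R'$.

If $R$ is not contained in $C$, it has an edge $\{v,w\}$ with $v\in C$ and $w\notin C$. Then $w$ is adjacent to every vertex of $C$ with the same label as $v$. Hence $w$ has three neighbours on $R$, which is impossible. \qed

\end{document}
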